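\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\exc}{exc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Transversality of positroid cells: arbitrary dimensions via dissections and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a totally nonnegative and a totally nonpositive subspace of complementary dimensions, transversality is determined by the two positroids. Barkley and Karp asked for a generalization to arbitrary dimensions. We show that the positroids then no longer determine transversality, and we characterize the pairs of positroid cells on which it holds always, sometimes, or never. The criterion is a Tutte-type inequality for pairs of noncrossing partitions, and it also identifies every possible support of a vector in the intersection. We prove that it can be tested in polynomial time.
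\end{abstract}

\section{Introduction}

This paper studies how a totally nonnegative subspace $V$ of $\R^n$ can meet a totally nonpositive subspace $W$. Subspaces of both kinds are sorted into cells indexed by positroids \cite{Postnikov}, and we ask what the two cells say about $V\cap W$.

In their work on totally nonnegative maximal tori, Barkley and Karp showed that if $\dim V+\dim W=n$, then $V$ and $W$ are transverse exactly when their positroids have complementary bases \cite[Proposition 3.3]{BK}. They left the generalization to arbitrary dimensions as an open problem \cite[Section 3]{BK}. We solve that problem here.

The same question arises for the amplituhedron \cite{AHT} and for Grassmann polytopes \cite{Lam}. The kernel of a matrix with nonnegative maximal minors is totally nonpositive, and the map of Grassmannians induced by the matrix is defined at $V$ exactly when $V$ meets this kernel trivially. When all the maximal minors are positive, this follows from the sign variation theory of Gantmacher and Krein \cite{GK}. Karp \cite{Karp} characterized the matrices whose map is defined on the entire totally nonnegative Grassmannian. Our results treat one cell at a time.

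It is well known that two subspaces stay disjoint (apart from $0$) under all positive rescalings of one of them if and only if they share no nonzero sign vector; see for example \cite{Mueller}. In general this condition is hard to check, and Klee, Ladner and Manber \cite{KLM} proved that the corresponding problem for sign patterns of matrices is coNP-complete. We exploit the planarity of positroids. The link between planar sign problems and matchings goes back to Moret's theorem that planar not-all-equal satisfiability is solvable in polynomial time \cite{Moret}. We also use Kasteleyn's parity argument \cite{Kasteleyn}, and we handle zero coordinates by the autarky argument from satisfiability theory \cite{Kullmann}. The main work is to turn an obstruction in a planar network into one that refers only to the two positroids.

We first show that the complementary case is exceptional: already when $\dim V+\dim W=n-1$, one pair of cells can contain both transverse pairs and pairs with $V=W$ (Example~\ref{eg nested}). We then characterize the existence of a common sign vector by counting odd faces in dissections of a sphere (Theorem~\ref{thm sign}). This determines the supports of the vectors in $V\cap W$, and with them the pairs of cells that are always transverse (Theorems~\ref{thm supports} and~\ref{thm main}). Lastly, we give a polynomial time test (Theorem~\ref{thm algorithm}).

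\subsection{Roadmap}

Section~\ref{sec background} contains the background on positroids, transversality and planar networks, together with the examples showing that a new criterion is needed.

Section~\ref{sec dissections} is devoted to Theorem~\ref{thm sign}. Subsection~\ref{sub dissections} defines {\em dissections} and {\em blocked} sets and proves the easier direction (Proposition~\ref{prop easy}). Subsection~\ref{sub matchings} relates planar sign problems to perfect matchings, and Subsection~\ref{sub system} compares a connected piece of a positroid network with the rank of its boundary (Lemma~\ref{lem piece}). These are combined in Subsection~\ref{sub converse} to prove the converse (Proposition~\ref{prop hard}).

Section~\ref{sec transverse} returns to transversality, with the criterion in Subsection~\ref{sub criterion} and the algorithm in Subsection~\ref{sub algorithm}.

\section{Background}\label{sec background}

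This section fixes notation and states the earlier results that we use. We write $[n]=\{1,\dots,n\}$. Definitions made for $[n]$ apply equally to its subsets, with the induced order.

\subsection{Totally nonnegative subspaces and positroids}

Let $V\subseteq\R^n$ be a $k$-dimensional subspace, with Pl\"ucker coordinates $\Delta_I(V)$. The {\em matroid} $M$ of $V$ has as bases the sets $I$ with $\Delta_I(V)\neq0$, so $\rk_M(A)$ is the dimension of the projection of $V$ to $\R^A$. Let $\alt$ be the map $(v_i)\mapsto((-1)^iv_i)$.

\begin{dfn}
The subspace $V$ is {\em totally nonnegative} if its nonzero Pl\"ucker coordinates all have the same sign, and its matroid is then a {\em positroid}. A subspace $W$ is {\em totally nonpositive} if $\alt(W)$ is totally nonnegative. The {\em cell} $\Pi_M$ is the set of totally nonnegative subspaces with matroid $M$, and $\Pi_M^-=\alt(\Pi_M)$.
\end{dfn}

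Orthogonal complement maps $\Pi_M$ onto $\Pi^-_{M^*}$, where $M^*$ is the dual matroid (see \cite{Karp}). Throughout the paper, $M$ and $L$ are positroids on $[n]$ of ranks $k$ and $l$, and $V\in\Pi_M$ and $W\in\Pi_L^-$.

The {\em sign vectors} of a subspace are the vectors of signs of its elements. A sign vector is {\em strict} if it has no zero entry. The sign vectors of a subspace are determined by the signs of its Pl\"ucker coordinates \cite[Chapter 3]{OM}, so they are the same at every point of a cell.

\begin{thm}[{\cite{GK}; see also \cite{Karp}}]\label{thm GK}
A nonzero vector in a totally nonnegative subspace of dimension $r$ changes sign at most $r-1$ times, ignoring zero entries.
\end{thm}

We will apply this to minors. For disjoint sets $Z,A\subseteq[n]$, put
\[V_{Z,A}=\{v|_A : v\in V,\ v|_Z=0\}\subseteq\R^A .\]
This space has matroid $(M/Z)|_A$ and dimension $\rk_M(Z\cup A)-\rk_M(Z)$. It need not be totally nonnegative, but it becomes so after a change of signs.

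\begin{dfn}
A basis $B$ of $M$ is {\em adapted} to $(Z,A)$ if $|B\cap Z|=\rk_M(Z)$ and $|B\cap(Z\cup A)|=\rk_M(Z\cup A)$. For $a\in A$, set
\[\varepsilon^{B,A}_a=(-1)^{|\{b\in B\setminus A\,:\,b<a\}|}.\]
\end{dfn}

Adapted bases exist, since a basis of $Z$ extends first to $Z\cup A$ and then to $[n]$.

\begin{lem}\label{lem minor}
If $B$ is adapted to $(Z,A)$, then multiplying the coordinates of $V_{Z,A}$ by $\varepsilon^{B,A}$ gives a totally nonnegative subspace of dimension $|B\cap A|$.
\end{lem}

\begin{proof}
Write $V$ as the row span of a matrix which is the identity on the columns $B$. The rows indexed by $B\setminus(Z\cup A)$ vanish on $Z\cup A$. The rows indexed by $B\cap A$ vanish on $Z$, and their restrictions to $A$ form a basis of $V_{Z,A}$. So for $I\subseteq A$ of size $|B\cap A|$, the submatrix on the columns $I\cup(B\setminus A)$ is block triangular. Sorting its columns gives
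\[\Delta_{I\cup(B\setminus A)}(V)=\pm\,\Delta_I(V_{Z,A})\prod_{a\in I}\varepsilon_a^{B,A},\]
with a sign that does not depend on $I$.
\end{proof}

\subsection{Transversality}

The subspaces $V$ and $W$ are {\em transverse} if $\dim(V\cap W)=\max(0,k+l-n)$. This holds if and only if $W^\perp\in\Pi_{L^*}$ and $V^\perp\in\Pi^-_{M^*}$ are transverse. It is therefore enough to treat $k+l\leq n$, where transversality means $V\cap W=0$.

The next statement is standard.

\begin{lem}\label{lem generic}
Suppose $k+l\le n$. Some pair in $\Pi_M\times\Pi^-_L$ is transverse if and only if $M$ and $L$ have disjoint bases.
\end{lem}

\begin{proof}
Rescale the coordinates of $V$ by $t_1,\dots,t_n>0$, which preserves $\Pi_M$, and stack matrices for the two subspaces. The maximal minor on the columns $J$ is
\[\sum_{I\subseteq J,\ |I|=k}\pm\,\Delta_I(V)\,\Delta_{J\setminus I}(W)\prod_{i\in I}t_i .\]
One of these polynomials is nonzero if and only if there are disjoint bases.
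\end{proof}

In our notation, \cite[Proposition 3.3]{BK} says that when $k+l=n$, disjoint bases make {\em every} pair transverse. This fails as soon as $k+l=n-1$.

\begin{eg}\label{eg nested}
Let $n=2k+1$. For $t\in\R^k_{>0}$, let $V_t$ be spanned by the vectors $e_i+(-1)^{k-i}t_ie_{n+1-i}$ for $i\in[k]$. All the $V_t$ lie in one cell $\Pi_M$. Since $i$ and $n+1-i$ have the same parity, $\alt(V_t)=V_t$, so they also lie in $\Pi_M^-$. The dimension of $V_t\cap V_{t'}$ is the number of $i$ with $t_i=t_i'$, which takes every value from $0$ to $k$.
\end{eg}

The failure is not caused only by loops or direct sums, and it depends on the order of the ground set.

\begin{eg}\label{eg connected}
Let $P$ be the connected positroid of rank $3$ on $[7]$ with parallel classes $\{1\}$, $\{2,3,4\}$, $\{5\}$, $\{6,7\}$, any three of which are independent. Take $M=L=P$. Adjacent coordinates in a class have equal signs on $V$ and opposite signs on $W$, so a vector $v\in V\cap W$ is supported on $\{1,5\}$. The remaining equations are
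\[v_1+cv_5=0,\qquad v_1+c'v_5=0,\]
where $c,c'>0$ are arbitrary. The pair is transverse exactly when $c\ne c'$.

Now let $P'$ be the isomorphic positroid with classes $\{1\}$, $\{2,3\}$, $\{4\}$, $\{5,6,7\}$. For $M=L=P'$ the remaining equations are $v_1+cv_4=0$ and $v_1-c'v_4=0$, so every pair is transverse.
\end{eg}

\subsection{Positroid cells as networks}

We use Postnikov's parametrization of a cell by the network of its Le-diagram, in the following form.

\begin{thm}[{\cite[Section 6, Theorem 6.5]{Postnikov}}]\label{thm network}
Let $I$ be the lexicographically first basis of $M$. The Le-diagram of $M$ defines an acyclic directed graph with $O(n^2)$ vertices, drawn in a disc with the vertices $1,\dots,n$ in order on the boundary, such that the following hold.
\begin{enumerate}
\item The vertices in $I$ have no incoming edge. Every other boundary vertex has no outgoing edge, and has one incoming edge unless it is a loop of $M$, in which case it has none.
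\item Every interior vertex has an outgoing edge, and has either one incoming edge or two consecutive incoming edges.
\item A directed path from a boundary vertex $i$ to another boundary vertex $j$ has $i<j$.
\item Give the edges positive weights, and impose the equations
\begin{equation}\label{eq network}
y_u-\sum_{u'\to u}\mathrm{wt}(u'\to u)\,y_{u'}=0\qquad\text{for every vertex }u\notin I.
\end{equation}
The vectors $\big((-1)^{|I\cap[i]|}y_i\big)_{i\in[n]}$, for $y$ a solution, form a subspace in $\Pi_M$. Every point of $\Pi_M$ arises in this way.
\end{enumerate}
\end{thm}

Item 4 restates the boundary measurement map. For $i\in I$ and $j\notin I$ with $i<j$, the sign of the measurement from $i$ to $j$ is $(-1)^{|I\cap[j]|-|I\cap[i]|}$. Postnikov gives the vertical edges weight $1$, which can be arranged by rescaling the interior variables.

\section{Dissections, matchings, and common sign vectors}\label{sec dissections}

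In this section $Z$ and $T$ are disjoint subsets of $[n]$, with $T$ nonempty. We determine when $V_{Z,T}$ and $W_{Z,T}$ have a common strict sign vector.

\subsection{Dissections of a sphere}\label{sub dissections}

Recall that a partition of $T$ is {\em noncrossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another.

\begin{dfn}\label{dfn dissection}
A {\em dissection $\cD$ of $T$ modulo $Z$} consists of two noncrossing partitions of $T$, whose blocks are called {\em northern} and {\em southern}, and a basis $B$ adapted to $(Z,A)$ for each block $A$. Here $B$ is a basis of $M$ if $A$ is northern and of $L$ if $A$ is southern. We put $r(A)=|B\cap A|$ and, for $a\in A$,
\[\varepsilon_a=\varepsilon_a^{B,A}\ \text{ if $A$ is northern},\qquad \varepsilon_a=(-1)^a\varepsilon_a^{B,A}\ \text{ if $A$ is southern}.\]
The {\em corners} of $A=\{a_1<\dots<a_p\}$ are the pairs $(a_j,a_{j+1})$, with sign $\varepsilon_{a_j}\varepsilon_{a_{j+1}}$, and the {\em last corner} $(a_p,a_1)$, with sign $(-1)^{r(A)-1}\varepsilon_{a_p}\varepsilon_{a_1}$.
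\end{dfn}

To draw $\cD$, place $T$ in order on the equator of a sphere. Draw each block as a star in its own hemisphere, with a new central vertex joined to the elements of the block. The stars in one hemisphere can be drawn disjointly because the partition is noncrossing. The {\em faces} of $\cD$ are the components of the complement of this graph, which may be disconnected. Each corner is an angle at the center of a star, and so lies in one face.

\begin{dfn}\label{dfn blocked}
A face of $\cD$ is {\em odd} if it contains an odd number of negative corners. Write $\odd(\cD)$ for the number of odd faces. The {\em capacity} of $\cD$ is
\[\capa(\cD)=\sum_A\,(r(A)-1),\]
summed over the northern and southern blocks. The set $T$ is {\em blocked modulo $Z$} if it has a dissection modulo $Z$ with $\odd(\cD)>\capa(\cD)$.
\end{dfn}

This definition refers only to $M$ and $L$. By convention the empty set is not blocked.

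\begin{eg}\label{eg blocked}
Take $M=L=P'$ from Example~\ref{eg connected}, with $T=\{1,4\}$ and $Z=[7]\setminus T$. Use the single block $T$ in both hemispheres, with the basis $\{1,2,5\}$. Both northern corners are negative and both southern corners are positive. There are two odd faces and the capacity is $0$, so $T$ is blocked.
\end{eg}

Given a strict sign vector $\sigma$ on $T$, call a corner $(a,a')$ a {\em change} if its sign differs from $\sigma_a\sigma_{a'}$. Each element of $T$ occurs an even number of times among the corners in a face, and also among the corners of a block. The signs of the corners of $A$ have product $(-1)^{r(A)-1}$. Therefore, for every $\sigma$,
\begin{align}
&\text{a face is odd if and only if it contains an odd number of changes,}\label{eq face parity}\\
&\text{the number of changes of a block $A$ is congruent to $r(A)-1$ modulo $2$.}\label{eq block parity}
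\end{align}

\begin{prop}\label{prop easy}
If $V_{Z,T}$ and $W_{Z,T}$ have a common strict sign vector, then $T$ is not blocked modulo $Z$.
\end{prop}

\begin{proof}
Let $\sigma$ be such a sign vector, and let $A$ be a block of a dissection $\cD$. By Lemma~\ref{lem minor}, $(\varepsilon_a\sigma_a)_{a\in A}$ is a sign vector of a totally nonnegative subspace of dimension $r(A)$. By Theorem~\ref{thm GK}, at most $r(A)-1$ corners of $A$ other than the last are changes. By \eqref{eq block parity} this bound still holds when the last corner is included. Every odd face contains a change by \eqref{eq face parity}, so $\odd(\cD)\le\capa(\cD)$.
\end{proof}

\subsection{Plane systems and perfect matchings}\label{sub matchings}

For the converse we work with linear systems in which only the signs of the coefficients are known.

\begin{dfn}
A {\em plane system} $G$ is a bipartite graph drawn on the sphere, with a sign on each edge. The vertices in its two classes are called {\em variables} and {\em equations}, and no equation is isolated. The {\em excess} of $G$ is $\exc(G)=\sum_q(\deg q-2)$, summed over the equations.

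Given a sign vector $x$ on the variables, the {\em term} of an edge is its sign times the entry of $x$ at its variable. An equation is {\em balanced} if it has a positive and a negative term. We call $x$ a {\em solution} if every equation is balanced or has only zero terms, and a {\em strict solution} if in addition $x$ is strict.
\end{dfn}

A {\em corner} of $G$ is an angle between consecutive edges at an equation. For a strict sign vector $x$, a corner is {\em constant} if its two terms are equal. Suppose a face has $m$ corners, and that $\nu$ negative edges lie on its boundary, counted with multiplicity. Multiplying the terms around the face shows that its number of constant corners is congruent to $m+\nu$ modulo $2$, whatever $x$ is. We call the face {\em odd} if this number is odd, and write $\odd(G)$ for the number of odd faces.

The number of constant corners at an equation $q$ has the parity of $\deg q$, and is at most $\deg q-2$ exactly when $q$ is balanced. Hence
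\begin{equation}\label{eq necessary}
\odd(G)\le\exc(G)\quad\text{if $G$ has a strict solution.}
\end{equation}
The following lemma is a form of Moret's theorem \cite{Moret}. We include a proof because we need the obstruction in item 2.

\begin{lem}\label{lem matching}
Let $G$ be a plane system whose equations have degree $2$ or $3$. Let $\Gamma$ be the graph whose vertices are the equations of degree $3$ and the odd faces. Two such equations are adjacent in $\Gamma$ if they lie on a common face, and an odd face is adjacent to those on its boundary.
\begin{enumerate}
\item $G$ has a strict solution if and only if $\Gamma$ has a perfect matching.
\item If $G$ has no strict solution, then deleting some equations gives a system $H$ with $\odd(H)>\exc(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a strict solution, an equation of degree $3$ has one constant corner and an equation of degree $2$ has none. In each face, pair up the equations whose constant corner lies there, including the face itself in the pairing if it is odd. This is a perfect matching.

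Conversely, take a perfect matching. For each of its edges choose a face that accounts for the adjacency, and mark one corner in that face at each equation of the edge. A face then has an odd number of marked corners exactly when it is odd. Fix any strict $x$, and let $D$ be the set of corners that are constant or marked, but not both. Every equation and every face has an even number of corners in $D$.

Form a plane graph on the variables with one edge for each corner, drawn alongside the two edges of that corner. Its faces correspond to the equations and the faces of $G$. So $D$ meets every face boundary, and hence every cycle, in an even number of edges. Thus $D$ is a cut. Negating $x$ on one side of the cut makes the constant corners equal to the marked ones, and gives a strict solution. This proves item 1.

For item 2, Tutte's theorem \cite{Tutte} gives a set $U$ of vertices such that $\Gamma-U$ has more than $|U|$ components of odd size. The neighbors of a face in $\Gamma$ form a clique, so removing a face from $U$ lowers the number of odd components by at most one. We may therefore assume that $U$ consists of equations. Delete the equations of degree $3$ outside $U$, and call the result $H$. Then $\exc(H)=|U|$.

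Deleting an equation merges the faces around it. So each component of $\Gamma-U$ consists of all the deleted equations and odd faces of $G$ that lie in one face of $H$. A deleted equation has one or three constant corners, so this face of $H$ is odd exactly when the component has odd size. Hence $\odd(H)>|U|$.
\end{proof}

\subsection{The plane system of a positroid}\label{sub system}

The equations \eqref{eq network} form a plane system in the disc. To draw it, place the equation of $u$ next to $u$ and let it receive the incoming edges of $u$, which is possible because they are consecutive. We multiply the edge signs at each boundary variable $i$ by $(-1)^{|I\cap[i]|}$, so that this variable stands for the coordinate $v_i$. Call the resulting system $G_M$.

\begin{lem}\label{lem solutions}
The restrictions to the boundary of the solutions of $G_M$ are exactly the sign vectors of $V$. A solution that vanishes on the boundary is zero.
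\end{lem}

\begin{proof}
The signs of a real solution of \eqref{eq network} give a solution of $G_M$. Conversely, regard a solution $x$ as a vector with entries $0,\pm1$. In an equation with $p$ positive and $p'$ negative terms, give these terms coefficients of size $1/p$ and $1/p'$ respectively, and give zero terms coefficients of size $1$. After dividing each equation by a positive constant we have a system \eqref{eq network} that $x$ satisfies. So the restriction of $x$ lies in some point of $\Pi_M$. The last statement holds because the network is acyclic.
\end{proof}

For the rest of this subsection, assume that $M$ has no loops. Then all equations of $G_M$ have degree $2$ or $3$, and $1\in I$. Taking every $y_u$ positive gives a strict solution, which we call $x^0$. Let $G_M^+$ be the connected system obtained by adding an equation $\infty$ outside the disc, joined to each boundary variable by a positive edge. The next lemma says that its signs satisfy Kasteleyn's condition \cite{Kasteleyn}.

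\begin{lem}\label{lem kasteleyn}
Every face of $G_M^+$ that does not contain the corner $(n,1)$ at $\infty$ is odd.
\end{lem}

\begin{proof}
For $x^0$, the constant corners of $G_M$ are those between two incoming edges. The corner $(i,i+1)$ at $\infty$ is constant exactly when $i+1\notin I$. Leaving out $(n,1)$, there are thus $\exc(G_M)+n-k$ constant corners. Since $G_M$ has $k$ more variables than equations, Euler's formula shows that $G_M^+$ has $\exc(G_M)+n-k+1$ faces. It is therefore enough to find a constant corner in every face not containing $(n,1)$, for then each has exactly one.

Suppose such a face has no constant corner. Once its boundary walk follows an edge in the direction of the network, it continues in that direction until it reaches $\infty$. Indeed, it leaves each equation by the outgoing edge, and each variable it enters has only one incoming edge and has degree at least $2$. As the network is acyclic, the face meets $\infty$.

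Traverse the walk so that it passes through each corner at $\infty$ from $i$ to $i+1$. Then $i+1\in I$. The walk either returns to $\infty$ at once or follows a directed path to a boundary vertex $j>i+1$. In both cases the next corner at $\infty$ is $(j,j+1)$ with $j>i$. This is impossible for a closed walk.
\end{proof}

A {\em piece} of $G_M$ is a connected component of a system obtained from $G_M$ by deleting equations. Let $K$ be a piece whose set $A$ of boundary variables is nonempty. Choose a basis $B$ adapted to $(\emptyset,A)$, and give signs to the corners of $A$ as for a northern block.

Let $K^+$ consist of $K$, the equation $\infty$ and the edges from $\infty$ to $A$. Since $K$ is connected, the corners $\gamma$ of $A$ lie in distinct faces $\Phi_\gamma$ of $K^+$. We call the other faces of $K^+$ the {\em inner} faces of $K$. For a strict sign vector $x$, let $n_\gamma$ be the number of constant corners of $K$ in $\Phi_\gamma$. Define $\eta_\gamma\in\{0,1\}$ by
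\begin{equation}\label{eq eta}
\eta_\gamma\equiv n_\gamma+[\gamma\text{ is a change}]\pmod 2,
\end{equation}
where a bracketed statement counts as $1$ if true and $0$ if false. Thus $\eta_\gamma$ records whether the piece and the block $A$ disagree in parity along $\gamma$. The key point is that each disagreement costs a unit of excess.

\begin{lem}\label{lem piece}
If $K$ has $o(K)$ odd inner faces, then
\[\exc(K)\ \geq\ o(K)+\sum_\gamma\eta_\gamma+\rk_M(A)-1 .\]
\end{lem}

\begin{proof}
Write $r=\rk_M(A)=|B\cap A|$. Since $B$ is a basis, a real solution of \eqref{eq network} that vanishes on $B$ is zero. The square matrix of coefficients of the variables outside $B$ is therefore nonsingular. A nonzero term of its determinant matches the equations of $G_M$ with the variables outside $B$.

For a face $\Phi$ of $K^+$, let $s_\Phi$ be the number of equations in the interior of $\Phi$ that are matched to variables of $K$. Every equation of $K$ is matched to a variable of $K$. So the number of variables of $K$ exceeds its number of equations by $r+\sum_\Phi s_\Phi$. If $K$ has $f$ inner faces, Euler's formula now gives
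\begin{equation}\label{eq euler}
\exc(K)=f+\sum_\Phi s_\Phi+r-1 .
\end{equation}

Let $\gamma=(a,a')$ be a corner other than the last. Suppose the open disc $\Phi=\Phi_\gamma$ contains $p$ vertices, $e$ edges and $g$ faces of $G_M^+$, so that $p-e+g=1$. These $g$ faces are odd by Lemma~\ref{lem kasteleyn}. Adding up their quantities $m+\nu$ gives $g\equiv[\Phi\text{ is odd}]+e$, and hence
\[[\Phi\text{ is odd}]\equiv p+1\pmod2 .\]
Let $\beta$ be the number of elements of $B$ strictly between $a$ and $a'$. The $p$ vertices are matched among themselves, apart from these $\beta$ variables and $s_\Phi$ equations. So $p\equiv\beta+s_\Phi$. On the other hand, the definitions give
\[[\Phi\text{ is odd}]\equiv n_\gamma+[x_a=x_{a'}],\qquad [\gamma\text{ is a change}]\equiv\beta+1+[x_a=x_{a'}].\]
Together these show that $\eta_\gamma\equiv s_\Phi$, so $\eta_\gamma\le s_\Phi$. By \eqref{eq euler}, the inequality in the lemma holds if the last corner is omitted from the sum.

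Finally, the total number of constant corners of $K$ is congruent both to $\exc(K)$ and to $o(K)+\sum_\gamma n_\gamma$. By \eqref{eq block parity} and \eqref{eq eta}, the two sides of the full inequality therefore have the same parity. The last corner contributes at most $1$, so the full inequality holds too.
\end{proof}

\subsection{From plane systems to dissections}\label{sub converse}

We can now convert the obstruction of Lemma~\ref{lem matching} into a dissection.

\begin{prop}\label{prop hard}
If $V_{Z,T}$ and $W_{Z,T}$ have no common strict sign vector, then $T$ is blocked modulo $Z$.
\end{prop}

\begin{proof}
Let $M'$ and $L'$ be the matroids of the two spaces. If either has a loop, then a dissection into singletons has negative capacity and we are done. So assume both are loopless.

Choose bases $B_0$ of $M$ and $B_0'$ of $L$ adapted to $(Z,T)$. By Lemma~\ref{lem minor}, the signs $\varepsilon_a^{B_0,T}$ carry $V_{Z,T}$ into $\Pi_{M'}$, and the signs $(-1)^a\varepsilon_a^{B_0',T}$ carry $W_{Z,T}$ into $\Pi_{L'}$. Draw $G_{M'}$ in the northern hemisphere and $G_{L'}$ in the southern. In each, multiply the edges at the boundary variable $a$ by the corresponding sign above, and then identify the two copies of $a$. By Lemma~\ref{lem solutions}, the resulting system has no strict solution. By Lemma~\ref{lem matching}, deleting some equations gives a system $H$ with $\odd(H)>\exc(H)$.

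The part of $H$ in each closed hemisphere is a disjoint union of pieces. The pieces that meet the equator define a northern and a southern noncrossing partition of $T$. For a northern block $A$, choose a basis $B$ of $M'$ adapted to $(\emptyset,A)$. Then $(B_0\setminus T)\cup B$ is a basis of $M$ adapted to $(Z,A)$, and its signs on $A$ are the products $\varepsilon_a^{B_0,T}\varepsilon_a^{B,A}$. Do the same in the south. This defines a dissection $\cD$. By the product formula, its changes are exactly those used in Lemma~\ref{lem piece}, once the sign changes made on the equator are taken into account.

Fix a strict sign vector on the variables, and sort the corners of $H$ into groups of three kinds:
\begin{enumerate}
\item for a piece $K$ that misses the equator, the corners of $K$ in one face of $K$;
\item for a piece $K$ that meets the equator, the corners of $K$ in one inner face;
\item for a piece $K$ that meets the equator, the corners of $K$ in one face $\Phi_\gamma$.
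\end{enumerate}
Each group lies in a single face of $H$. Moreover, two groups of the third kind lie in the same face of $H$ exactly when their corners $\gamma$ lie in the same face of $\cD$. To see this, fill in the inner faces of a piece that meets the equator and thicken it slightly. The result is a disc, which we may take as a neighborhood of the star of its block. A piece that misses the equator does not affect the claim, since it can enclose only other such pieces.

Consider an odd face of $H$. Either it contains a group of the first or second kind with an odd number of constant corners, or the sum of $n_\gamma$ over the corresponding face of $\cD$ is odd. In the latter case, by \eqref{eq face parity} and \eqref{eq eta}, that face of $\cD$ is odd or contains a corner with $\eta_\gamma=1$. Therefore
\[\odd(H)\le\odd(\cD)+\sum_{K\text{ missing the equator}}\odd(K)+\sum_{K\text{ meeting the equator}}\Big(o(K)+\sum_\gamma\eta_\gamma\Big).\]
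Every piece has a strict solution, obtained by restricting $x^0$. We bound the first sum by \eqref{eq necessary} and the second by Lemma~\ref{lem piece}, and obtain
\[\odd(H)\le\odd(\cD)+\exc(H)-\capa(\cD).\]
Since $\odd(H)>\exc(H)$, it follows that $\odd(\cD)>\capa(\cD)$.
\end{proof}

Combining Propositions~\ref{prop easy} and~\ref{prop hard} gives the characterization we were after.

\begin{thm}\label{thm sign}
The spaces $V_{Z,T}$ and $W_{Z,T}$ have a common strict sign vector if and only if $\odd(\cD)\le\capa(\cD)$ for every dissection $\cD$ of $T$ modulo $Z$.
\end{thm}

\section{Transverse pairs of positroid cells}\label{sec transverse}

Theorem~\ref{thm sign} concerns strict sign vectors, while a vector in $V\cap W$ may have zeros. In this section we locate those zeros, first combinatorially and then algorithmically.

\subsection{Supports and the criterion for transversality}\label{sub criterion}

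We begin with what survives of the complementary case. When $k+l=n$, the next statement says that disjoint bases force $V\cap W=0$, as in \cite{BK}.

\begin{prop}\label{prop half}
Let $B$ and $B'$ be disjoint bases of $M$ and $L$. Every nonzero $v\in V\cap W$ vanishes at more than half of the $n-k-l$ elements outside $B\cup B'$.
\end{prop}

\begin{proof}
Let $S$ be the support of $v$. Among the elements outside $B\cup B'$, suppose $p$ lie in $S$ and $z$ do not. The basis $B$ is adapted to $(B\setminus S,S)$, and likewise for $B'$. By Lemma~\ref{lem minor} and Theorem~\ref{thm GK}, the two vectors $(\varepsilon_a^{B,S}v_a)_{a\in S}$ and $((-1)^a\varepsilon_a^{B',S}v_a)_{a\in S}$ change sign at most
\[|B\cap S|+|B'\cap S|-2=|S|-p-2\]
times in total. If $a<a'$ are consecutive in $S$ and all the elements between them lie in $B\cup B'$, then exactly one of the two vectors changes sign from $a$ to $a'$. There are at least $|S|-1-z$ such pairs, so $z\ge p+1$.
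\end{proof}

Blocked sets say exactly where the zeros are.

\begin{lem}\label{lem minimal}
Let $T$ be minimal among the sets that are blocked modulo $Z$. Every $v\in V\cap W$ that vanishes on $Z$ also vanishes on $T$.
\end{lem}

\begin{proof}
Suppose that $T_0=\{a\in T:v_a=0\}$ is a proper subset of $T$. Then $T_0$ is not blocked. By Theorem~\ref{thm sign} there are $v'\in V$ and $w'\in W$ that vanish on $Z$ and have the same nonzero signs on $T_0$. (If $T_0$ is empty, take both to be zero.) For small $\delta>0$, the vectors $v+\delta v'$ and $v+\delta w'$ have the same nonzero signs on all of $T$. This contradicts Proposition~\ref{prop easy}.
\end{proof}

\begin{thm}\label{thm supports}
Let $M$ and $L$ be positroids on $[n]$, of any ranks.
\begin{enumerate}
\item A nonempty set $S$ is the support of a vector in $V\cap W$, for some $(V,W)\in\Pi_M\times\Pi_L^-$, if and only if $S$ is not blocked modulo $[n]\setminus S$. In that case $W$ can be prescribed arbitrarily.
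\item Starting from $Z=\emptyset$, add to $Z$ a minimal set blocked modulo $Z$, and repeat for as long as possible. Whatever choices are made, the final $Z$ is the set of coordinates that vanish on $V\cap W$ for all $(V,W)\in\Pi_M\times\Pi_L^-$.
\end{enumerate}
\end{thm}

\begin{proof}
A support is not blocked modulo its complement, by Proposition~\ref{prop easy}. Conversely, suppose $S$ is not blocked and take any $V$ and $W$. Theorem~\ref{thm sign} gives $v\in V$ and $w\in W$ with support $S$ and equal signs. Some positive rescaling of the coordinates takes $v$ to $w$, and it takes $V$ to another point of $\Pi_M$. This proves item 1.

For item 2, every $V\cap W$ vanishes on the final $Z$ by Lemma~\ref{lem minimal} and induction. If this $Z$ is not $[n]$, then its complement is not blocked modulo $Z$, and so is a support by item 1.
\end{proof}

Together with Lemma~\ref{lem generic}, this answers the question of Barkley and Karp.

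\begin{thm}\label{thm main}
Let $M$ and $L$ be positroids on $[n]$ of ranks $k$ and $l$, with $k+l\le n$. The following are equivalent.
\begin{enumerate}
\item Every $V\in\Pi_M$ is transverse to every $W\in\Pi_L^-$.
\item Every nonempty $S\subseteq[n]$ has a dissection $\cD$ modulo $[n]\setminus S$ with $\odd(\cD)>\capa(\cD)$.
\item There is a partition $[n]=T_1\sqcup\dots\sqcup T_s$ in which each $T_i$ is a minimal blocked set modulo $T_1\cup\dots\cup T_{i-1}$.
\end{enumerate}
No pair is transverse if and only if $M$ and $L$ have no disjoint bases. In all remaining cases, both transverse and non-transverse pairs occur. For $k+l>n$ the same criteria apply to the pair $(L^*,M^*)$.
\end{thm}

\begin{eg}
For $M=L=P'$, a partition as in item 3 is $\{2,3\}$, $\{5,6\}$, $\{7\}$, $\{1,4\}$. Each of the first two sets, taken as a single block in both hemispheres, gives two odd faces and capacity $0$. The set $\{7\}$ then has capacity $-2$. The last step is Example~\ref{eg blocked}.
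\end{eg}

\begin{cor}
Let $Y$ be a $(k+m)\times n$ matrix of full row rank with nonnegative maximal minors, and let $N$ be its positroid. Then $\dim Y(V)=k$ for every $V\in\Pi_M$ if and only if the pair $(M,N^*)$ satisfies the equivalent conditions of Theorem~\ref{thm main}.
\end{cor}

\begin{proof}
The kernel of $Y$ lies in $\Pi^-_{N^*}$, and we may prescribe $W=\ker Y$ in Theorem~\ref{thm supports}.
\end{proof}

\subsection{A polynomial time test}\label{sub algorithm}

Although there are exponentially many dissections, the criterion can be checked efficiently.

\begin{thm}\label{thm algorithm}
Suppose $k+l\le n$. Given the Le-diagrams of $M$ and $L$, one can decide in deterministic polynomial time whether all, some, or none of the pairs in $\Pi_M\times\Pi_L^-$ are transverse. If not all are, one can also find a non-transverse pair and a nonzero vector in its intersection.
\end{thm}

\begin{proof}
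Giving all edges weight $1$ produces matrices representing $M$ and $L$. The existence of disjoint bases is then a matroid intersection problem for $M$ and $L^*$, which is solvable in polynomial time \cite{EdmondsMatroids}.

Next, glue $G_M$ and $G_L$ along their boundary variables, after multiplying the edges of $G_L$ at $i$ by $(-1)^i$. This is a plane system with $O(n^2)$ vertices whose equations have degree at most $3$. By Lemma~\ref{lem solutions} and its proof, it has a nonzero solution exactly when some pair is not transverse. That proof also turns a nonzero solution into rational edge weights for such a pair, and the solution restricts to a common vector.

We can test any set of equations of such a system for a strict solution in polynomial time. An equation of degree $1$ is never balanced, and if there is none we use Lemma~\ref{lem matching} and the matching algorithm of \cite{EdmondsMatching}.

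If the whole system has no strict solution, we find a minimal set $C$ of equations with no strict solution, by trying to discard the equations one at a time. Every solution $x$ vanishes on the variables of $C$. Otherwise the equations of $C$ with only zero terms would form a proper subset of $C$, which has a strict solution $x'$. Replacing the zeros of $x$ by the entries of $x'$ would then balance all of $C$.

We may therefore delete the variables of $C$, and any equations that become isolated, without changing the set of solutions. After $O(n^2)$ rounds, either no variables remain and the only solution is zero, or the remaining system has a strict solution. In the second case, the proof of Lemma~\ref{lem matching} constructs one, and we extend it by zeros.
\end{proof}

\section{Conclusion}

Outside complementary dimensions, transversality of a totally nonnegative and a totally nonpositive subspace is not determined by their positroids. The positroids do determine whether it holds always, sometimes or never. We have characterized these cases through disjoint bases and odd faces of dissections, and shown that they can be distinguished in polynomial time. We have not determined the largest dimension that $V\cap W$ can have on a given pair of cells. Example~\ref{eg nested} shows that it can be far from the generic dimension, and it would be interesting to know how hard it is to compute.

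\end{document}
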